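\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\Sp{\mathbb{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the character varieties of double twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Macasieb, Petersen and van Luijk on the irreducible components of the $\PSL_2(\C)$- and $\SL_2(\C)$-character varieties of the knots $J(k,l)$ and on their genera. The main step is to show that certain quotients of Chebyshev polynomials have no critical value in common. This was originally done case by case, mostly with $p$-adic valuations and Newton polygons. Here all cases follow from the monotonicity of one function of a real variable.
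\end{abstract}

\maketitle

\section{Introduction}

The characters of the representations of a knot group in $\SL_2(\C)$ form an algebraic set that reflects much of the topology of the knot complement \cite{CS}. For a two-bridge knot, an equation for this set is easy to write down \cite{Ri}. It is much harder to tell from the equation how many components there are, or what their genera are.

Macasieb, Petersen and van Luijk \cite{MPL} settled these questions for the double twist knots $J(k,l)$. Such a knot has a diagram with two twist regions, of $k$ and $l$ half twists, where $kl$ is even. We keep their signs, so that $J(2,2)$ is a trefoil and $J(2,-2)$ is the figure-eight knot. Since $J(k,l)=J(l,k)$, we may take $l$ to be even. Write $X(k,l)$ and $Y(k,l)$ for the varieties of nonabelian $\SL_2(\C)$- and $\PSL_2(\C)$-characters, and $X_0(k,l)$ and $Y_0(k,l)$ for their canonical components (see \S\ref{sec:char}). Put
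\[
\mu=\lfloor |k|/2\rfloor,\qquad \nu=|l|/2,\qquad
\delta=\begin{cases}1&\text{if $k$ is even},\\0&\text{if $k$ is odd},\end{cases}
\qquad
\epsilon=\begin{cases}1&\text{if $kl>0$},\\0&\text{if $kl<0$}.\end{cases}
\]
Genus will mean geometric genus, and curves of genus $0$ and $1$ count as hyperelliptic. The purpose of this paper is to give a simpler proof of the following two theorems.

\begin{theorem}[{\cite[Thm.~1.1]{MPL}}]\label{thmY}
Suppose that $l$ is even and $|k|,|l|\geq2$.
\begin{enumerate}
\item For $k\neq l$, the curve $Y(k,l)$ is irreducible of genus $(\mu-1)(\nu-1)$. It is hyperelliptic exactly when $|k|\leq5$ or $|l|\leq5$.
\item For $|l|>2$, there are two components in $Y(l,l)$. The canonical one is rational. The second is of genus $(\nu-2)^2$, and it is hyperelliptic exactly when $|l|\leq6$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{MPL}}]\label{thmX}
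Suppose that $l$ is even and $|k|,|l|\geq2$.
\begin{enumerate}
\item For $k\neq l$, the curve $X(k,l)$ is irreducible of genus
\[
3\mu\nu-\mu-\nu+1-\delta-\epsilon.
\]
\item For $|l|>2$, there are two components in $X(l,l)$. The canonical one is of genus $\nu-1$ and the second is of genus $3\nu^2-7\nu+5$.
\end{enumerate}
\end{theorem}

In \cite{MPL} the first genus in Theorem \ref{thmX} is expressed through $m=\lfloor k/2\rfloor$. The two formulas agree, since $|m|=\mu+1$ for odd negative $k$ and $|m|=\mu$ otherwise. For completeness we also include the short deductions of the two applications given in \cite{MPL}. The second was conjectured by Hoste and Shanahan \cite{HS}.

\begin{corollary}\label{cortrace}
The trace field of a hyperbolic knot $J(k,l)$ has degree at most $\frac12|kl|-\epsilon$, and at most $|l|-1$ when $k=l$.
\end{corollary}

\begin{corollary}\label{corfib}
If $J(k,l)$ is not fibered, then its complement is not commensurable to any fibered knot complement in a $\Z/2\Z$-homology sphere.
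\end{corollary}

The proof in \cite{MPL} starts from the discovery that $Y(k,l)$ is birational to a curve $h_k(r)=h_l(t)$ in $\P^1\times\P^1$, where $h_k$ is a quotient of Chebyshev polynomials. This curve is smooth, and therefore irreducible, when $h_k$ and $h_l$ have no common critical value. We keep this model and this reduction, and we use Riemann--Hurwitz to pass from $Y$ to $X$ as they do.

The difficulty lies in separating the critical values. In \cite[\S5]{MPL} this is done with complex absolute values when $k$ is even and $kl<0$, and with $2$-adic valuations when $k$ is odd. The remaining case requires a series of Newton polygon computations, with additional ones at the prime $3$. Petersen and Tran \cite{PT} adapted this method to links, for which $k$ and $l$ are both odd.

Our approach is to fix the critical value $c$ and let the index vary. Both the critical point and the equation that it satisfies make sense when $k$ is replaced by a real number $\kappa$. Taking logarithms of absolute values in that equation gives a real function of $\kappa$, which has positive derivative and at most one zero (Proposition \ref{key}). This takes care of all signs and parities together. The rest of the proof is shortened as well. The model comes from one matrix identity, and the branch points of $X\to Y$ are found by a degree count, with no transversality computations.

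Some of the ingredients have appeared elsewhere. For even $k$, equation \eqref{riccati} is in \cite[\S5]{MPL}. The critical values of $h_k$ also arise as parameters $c$ for which the Kac--Murdock--Szeg\H{o} matrix $(c^{|i-j|})$ of size $k$ has a double eigenvalue. In that language, Lemma \ref{crit} is essentially contained in work of Fikioris \cite[\S\S3--4]{F} and of Fikioris and Mavrogordatos \cite{FM}. The symmetry that locates the canonical component was used by Ohtsuki \cite{O} and in \cite{MPL}, and the count of binary dihedral characters is a special case of one by Klassen \cite{K}. We do not know of an earlier use of the interpolation in $k$. Everything that we need from the papers just mentioned is proved below.

Section \ref{sec:prelim} collects the background, and the model is derived in \S\ref{sec:model}. Its smoothness is proved in \S\ref{sec:smooth}. Theorems \ref{thmY} and \ref{thmX} follow in \S\ref{sec:genera}, and the corollaries in \S\ref{sec:appl}.

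\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $l=2n$ is even, $|k|,|l|\geq2$, and $m=\lfloor k/2\rfloor$. We write $X$ and $Y$ for $X(k,l)$ and $Y(k,l)$.

\subsection{Knot groups and character varieties}\label{sec:char}

By \cite[Prop.~1]{HSA}, the group of $J(k,l)$ is
\[
\Gamma=\langle a,b\mid aw^n=w^nb\rangle,\qquad
w=\begin{cases}(ab^{-1})^m(a^{-1}b)^m&\text{if }k=2m,\\
(ab^{-1})^m\,ab\,(a^{-1}b)^m&\text{if }k=2m+1,\end{cases}
\]
where $a$ and $b$ are meridians. The relation shows that a representation $\rho\colon\Gamma\to\SL_2(\C)$ is abelian if and only if $\rho(a)=\rho(b)$. Every trace of $\rho$ is an integer polynomial in
\[
r=\tr\rho(a^{-1}b)\qquad\text{and}\qquad x=\tr\rho(a)=\tr\rho(b).
\]
We therefore view $X$, the set of characters of nonabelian representations, as a subset of the $(r,x)$-plane. Representations of a knot group in $\PSL_2(\C)$ lift to $\SL_2(\C)$, and $Y$ is the quotient of $X$ by $x\mapsto-x$ (see \cite[\S3]{BZ}). As coordinates on $Y$ we take $r$ and
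\[
z=x^2-r-2=\tr\rho(ab)-2.
\]

A nontrivial two-bridge knot is a torus knot or is hyperbolic \cite{HT}. In our family, the hyperbolic knots are those with $|k|,|l|\geq2$ other than the trefoils $k=l=\pm2$. For these, let $\rho_0$ be a lift of the holonomy representation to $\SL_2(\C)$. It is irreducible, and its character lies on exactly one component of $X$ \cite{T}. That component is $X_0$, and its image in $Y$ is $Y_0$.

\subsection{Chebyshev polynomials}

In the notation of \cite{MPL}, define $\Phi_j,\Psi_j\in\Z[u]$ for $j\in\Z$ by
\[
\Phi_0=0,\quad\Phi_{-1}=\Phi_1=\Phi_2=1,\quad\Phi_{j+2}=u\Phi_j-\Phi_{j-2},\quad\Psi_j=\Phi_{j+1}-\Phi_{j-1}.
\]
By induction, $\Phi_{j+1}$ and $\Phi_{j-1}$ are coprime, and
\begin{equation}\label{basic}
\begin{aligned}
\Phi_{-j}&=\Phi_j,&\Psi_j&=\Phi_j,&\Phi_j(2)&=1&&\text{for odd $j$},\\
\Phi_{-j}&=-\Phi_j,&\Psi_j&=(u-2)\Phi_j,&\Phi_j(2)&=j/2&&\text{for even $j$}.
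\end{aligned}
\end{equation}
For $M\in\SL_2(\C)$ of trace $u$, the Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
M^j=\Phi_{2j}(u)M-\Phi_{2j-2}(u).
\end{equation}
The rational functions $h_k=\Phi_{k+1}/\Phi_{k-1}$ satisfy
\begin{equation}\label{rec}
h_2=u-1,\qquad h_3=u,\qquad h_{k+2}=u-1/h_k,\qquad h_{-k}=1/h_k.
\end{equation}

\begin{lemma}\label{real}
The map $h_k\colon\P^1\to\P^1$ has degree $\mu$. It sends $\infty$ to $\infty$ if $k>0$ and to $0$ if $k<0$. The preimage of $\P^1(\R)$ is $\P^1(\R)$, and it contains no critical point.
\end{lemma}

\begin{proof}
By \eqref{rec} we may assume $k>0$. Induction with \eqref{rec} gives the degree and the value at $\infty$. It also shows that $h_k$ maps the upper and the lower half-plane each into itself. There can then be no critical point on their common boundary, since angles at a critical point are at least doubled.
\end{proof}

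\subsection{Algebraic curves}

We use two standard facts.

\begin{lemma}\label{curves}
A smooth divisor of bidegree $(d,e)$ on $\P^1\times\P^1$, with $d,e>0$, is an irreducible curve of genus $(d-1)(e-1)$. It is hyperelliptic exactly when $\min(d,e)\leq2$.
\end{lemma}

\begin{proof}
The divisor is connected \cite[Exc.~III.5.6]{H}, so smoothness makes it irreducible. Its canonical sheaf is the restriction of $\mathcal O(d-2,e-2)$. This gives the genus, and for $d,e\geq3$ the sheaf is very ample, so that the curve is not hyperelliptic. Otherwise one of the two projections has degree at most $2$.
\end{proof}

The second fact is a case of the Riemann--Hurwitz formula. Suppose that a rational function $f$ on a smooth projective irreducible curve of genus $g$ has odd order at exactly $\beta>0$ points. Then the double cover $x^2=f$ is irreducible of genus
\begin{equation}\label{RH}
2g-1+\beta/2.
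\end{equation}

\section{A model for the character varieties}\label{sec:model}

Define polynomials in $r$ and $z$ by
\begin{equation}\label{tR}
t=2+z\,\Phi_{-k}(r)\Psi_k(r),\qquad
R=\Phi_{l-1}(t)-z\,\Phi_{-k}(r)\Phi_{k-1}(r)\Phi_l(t).
\end{equation}

\begin{lemma}\label{matrix}
Let $A,B\in\SL_2(\C)$ have the same trace, and put $r=\tr A^{-1}B$ and $z=\tr AB-2$. Let $W$ be the word $w$ evaluated at $A$ and $B$. Then
\[
\tr W=t\qquad\text{and}\qquad AW^n-W^nB=R\cdot(A-B).
\]
\end{lemma}

\begin{proof}
Polynomials written without an argument are evaluated at $r$, which is the trace of both $U=A^{-1}B$ and $P=AB^{-1}$. Since $A+A^{-1}=B+B^{-1}$, we can set $L=A-B^{-1}=B-A^{-1}$. Then
\[
AL=LB=AB-1,\qquad BL=LA=BA-1,\qquad L^2=z.
\]
If $k=2m$, then $P-U^{-1}=BA-AB=LA(1-U)$, so by \eqref{CH}
\[
W-1=(P^m-U^{-m})U^m=-\Phi_k\,LA\,(U^{m+1}-U^m).
\]
If $k=2m+1$, then \eqref{CH}, in the form $M^m=\Phi_{k+1}-\Phi_{k-1}M^{-1}$, gives
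\[
P^mAB-U^{-m}=\Phi_{k+1}(AB-1)-\Phi_{k-1}(B^2-U)=\Psi_k\,LB,
\]
so $W-1=\Phi_k\,LA\,U^{m+1}$. By \eqref{basic} and \eqref{CH}, the factor following $LA$ equals $\Phi_{k+1}U-\Phi_{k-1}$ in both cases, and we obtain
\begin{equation}\label{W}
W=1+\Phi_{-k}\,(\Phi_{k+1}LB-\Phi_{k-1}LA).
\end{equation}
Both $LA$ and $LB$ have trace $z$, so $\tr W=t$. Next, we have $A(LB)-(LB)B=0$ and
\[
A(LA)-(LA)B=(AB-BA)L=(A-B)L^2=z(A-B).
\]
Hence \eqref{W} gives $AW-WB=(1-z\Phi_{-k}\Phi_{k-1})(A-B)$. To finish, substitute $W^n=\Phi_l(t)W-\Phi_{l-2}(t)$ and use $\Phi_l-\Phi_{l-2}=\Phi_{l-1}$.
\end{proof}

Every point $(r,x)$ of the plane comes from a pair with $A\neq B$, namely Riley's pair \cite{Ri}
\[
A=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}\lambda&0\\2-r&\lambda^{-1}\end{pmatrix},\qquad \lambda+\lambda^{-1}=x.
\]
So by Lemma \ref{matrix}, the curves $X$ and $Y$ are given by $R=0$ in the $(r,x)$-plane and the $(r,z)$-plane, respectively.

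Let $D=D(k,l)\subset\P^1\times\P^1$ be the curve $h_k(r)=h_l(t)$. More precisely, $D$ is the divisor of bidegree $(\mu,\nu)$ with affine equation
\[
\Phi_{k+1}(r)\Phi_{l-1}(t)-\Phi_{k-1}(r)\Phi_{l+1}(t)=0.
\]
As $h_k$ and $h_l$ are nonconstant, $D$ contains no horizontal or vertical line.

\begin{proposition}\label{model}
The points of $Y$ with $r\neq2$ are the irreducible characters, and they are dense in $Y$. The map $(r,z)\mapsto(r,t)$ sends them isomorphically onto a dense open subset of $D$. Under this map, $x^2$ corresponds to
\begin{equation}\label{f}
f=r+2+\frac{t-2}{Q(r)},\qquad\text{where }Q=\Phi_{-k}\Psi_k.
\end{equation}
\end{proposition}

\begin{proof}
Where $z\Phi_{-k}(r)=0$, we have $t=2$ and $R=1$. So $z\Phi_{-k}(r)$ has no zero on $Y$, and in particular $Y$ does not contain the line $r=2$. A representation is reducible exactly when $AB^{-1}A^{-1}B$ has trace $2$. By Lemma \ref{matrix} with $k=2$, this trace is $2+(2-r)z$, which proves the first assertion.

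By \eqref{basic}, the points of $Y$ with $r\neq2$ lie in the region $(r-2)Q(r)\neq0$. There $(r,z)\mapsto(r,t)$ is a change of coordinates. Since $(t-2)\Phi_l(t)=\Psi_l(t)$, we have
\begin{align*}
\Psi_k(r)\,R&=\Psi_k(r)\Phi_{l-1}(t)-\Phi_{k-1}(r)\Psi_l(t)\\
&=\Phi_{k+1}(r)\Phi_{l-1}(t)-\Phi_{k-1}(r)\Phi_{l+1}(t).
\end{align*}
Thus $Y$ and $D$ agree in this region, which omits only finitely many points of $D$. Formula \eqref{f} is $x^2=r+2+z$.
\end{proof}

\section{Smoothness and irreducibility}\label{sec:smooth}

When $k=l$, the divisor $D$ contains the diagonal $D_0$. We then write $D=D_0+D_1$, where $D_1$ has bidegree $(\nu-1,\nu-1)$. This section is devoted to the following result, which is \cite[Thm.~5.1]{MPL}.

\begin{theorem}\label{smooth}
For $k\neq l$, the divisor $D$ is smooth. For $k=l$ and $|l|>2$, the divisor $D_1$ is smooth and does not contain $D_0$.
\end{theorem}

We first express a critical point of $h_k$ in terms of its critical value. For $c\in\C\setminus\R$ and real $\kappa\neq0$, set
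\[
u_c(\kappa)=c+\frac1c+\frac{1-c^2}{\kappa c},\qquad M_c(s)=\frac{cs-1}{s-c}.
\]

\begin{lemma}\label{crit}
Let $u_0$ be a critical point of $h_k$, and put $c=h_k(u_0)$. Then $u_0$ and $c$ lie in $\C\setminus\R$, and
\[
u_0=u_c(k),\qquad h_k''(u_0)\neq0,\qquad M_c(s)=(-s)^k\ \text{ whenever }s+s^{-1}=u_0.
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{real}. With $u=s+s^{-1}$ and $h=h_k(u)$, we have the identity
\begin{equation}\label{power}
\frac{hs-1}{s-h}=(-s)^k.
\end{equation}
Indeed, it holds for $k=2$ and $k=3$. Replacing $h$ by $u-1/h$ multiplies the left side by $s^2$, and replacing $h$ by $1/h$ inverts it. So \eqref{power} follows from \eqref{rec}. Its logarithmic derivative, after multiplication by $(hs-1)(s-h)=s(uh-h^2-1)$, reads
\begin{equation}\label{riccati}
(u^2-4)\,h'=k(uh-h^2-1)+h^2-1,
\end{equation}
where $h'=dh/du$. Evaluating \eqref{riccati} at $u_0$ gives $u_0=u_c(k)$. Differentiating it once more gives $(u_0^2-4)h_k''(u_0)=kc\neq0$.
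\end{proof}

\begin{proposition}\label{key}
No point of $\P^1$ is a critical value of $h_k$ for two different integers $k$ with $|k|\geq2$.
\end{proposition}

\begin{proof}
By Lemma \ref{crit} it suffices to consider a fixed $c\in\C\setminus\R$. Write $M=M_c$ and
\[
S=\{\kappa\in\R:\ |\kappa|\geq1,\ u_c(\kappa)\notin\R\}.
\]
The numbers $u_c(1)=2/c$ and $u_c(-1)=2c$ are not real, and the imaginary part of $u_c(\kappa)$ is an affine function of $1/\kappa$. So $u_c(\kappa)$ is real for at most one $\kappa$. It follows that $S$ consists of an interval starting at $1$, an interval ending at $-1$, and at most one other interval.

For $\kappa\in S$, the equation $s+s^{-1}=u_c(\kappa)$ has a unique root $s=s(\kappa)$ with $|s|>1$, and this root depends smoothly on $\kappa$. The definition of $u_c$ says that
\[
(cs-1)(s-c)=s(1-c^2)/\kappa.
\]
Hence $M(s)$ is finite and nonzero, and
\[
\frac{M'(s)}{M(s)}=\frac{1-c^2}{(cs-1)(s-c)}=\frac{\kappa}{s}.
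\]
Now define a function on $S$ by
\[
F(\kappa)=\kappa\log|s|-\log|M(s)|.
\]
By Lemma \ref{crit}, if $c$ is a critical value of $h_k$, then $k\in S$ and $F(k)=0$. So it is enough to show that $F$ has at most one zero.

The function $F$ is strictly increasing on each interval of $S$, because
\[
F'(\kappa)=\log|s|+\operatorname{Re}\left[\left(\frac{\kappa}{s}-\frac{M'(s)}{M(s)}\right)\frac{ds}{d\kappa}\right]=\log|s|>0.
\]
For $\kappa=1$, the equation $s+s^{-1}=2/c$ says that $M(s)=1/s$, so $F(1)=2\log|s|>0$. For $\kappa=-1$, the equation $s+s^{-1}=2c$ says that $M(s)=s$, so $F(-1)=-2\log|s|<0$. Therefore $F$ has no zero on the intervals containing $1$ and $-1$, and at most one on the remaining interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
A local equation for $D$ is $h_k(r)-h_l(t)$, or $1/h_k(r)-1/h_l(t)$ where the common value is $\infty$. So at a singular point $(r_0,t_0)$ of $D$, the coordinates are critical points of $h_k$ and $h_l$ with the same critical value $c$. Proposition \ref{key} gives $k=l$, and then Lemma \ref{crit} gives $r_0=t_0=u_c(l)$.

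Near such a point, $D_1$ is defined by $G(r,t)=(h_l(t)-h_l(r))/(t-r)$. As $h_l''(r_0)\neq0$, the function $G(r_0,t)$ has a simple zero at $t=r_0$, so $D_1$ is smooth there. At its other points $D_1$ is smooth because $D$ is. Finally, $D$ has only finitely many singular points, so it has no multiple component.
\end{proof}

This section made no use of the parity of $l$, so it also proves the smoothness of the curves that Petersen and Tran \cite{PT} attach to double twist links.

\section{Genera of the components}\label{sec:genera}

From now on we exclude the trefoils $k=l=\pm2$. By Theorem \ref{smooth} and Lemma \ref{curves}, the curve $D$ is irreducible for $k\neq l$, and its components for $k=l$ are $D_0$ and $D_1$. By Proposition \ref{model}, the components of $Y$ correspond to these.

\begin{proposition}\label{canonical}
For $k=l$, the component $Y_0$ corresponds to $D_0$.
\end{proposition}

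\begin{proof}
With $v=a^{-1}b$, the presentation of $\Gamma$ becomes
\[
\Gamma=\langle a,v,w\mid w=av^{-n}a^{-1}v^n,\ \ v=a^{-1}w^{-n}aw^n\rangle.
\]
So $\Gamma$ has an automorphism that inverts $a$ and exchanges $v$ and $w$. By Mostow--Prasad rigidity, this automorphism is induced by an isometry of hyperbolic space, which may reverse orientation. The element $v$ is a commutator, so its trace does not depend on the choice of a lift to $\SL_2(\C)$. It follows that $t_0=\tr\rho_0(w)$ is equal to $r_0=\tr\rho_0(v)$ or to $\overline{r_0}$.

Since $\rho_0$ is irreducible, Proposition \ref{model} applies to its character, and $h_l(r_0)=h_l(t_0)$. If $t_0=\overline{r_0}$, then this common value lies in $\P^1(\R)$, so $r_0$ is real by Lemma \ref{real}. In either case $t_0=r_0$. The character of $\rho_0$ thus lies on a component of $X$ above $D_0$, and that component must be $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmY}]
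Apply Lemma \ref{curves} to $D$, of bidegree $(\mu,\nu)$, when $k\neq l$. When $k=l$, apply it to $D_0$ and $D_1$, of bidegrees $(1,1)$ and $(\nu-1,\nu-1)$, and use Proposition \ref{canonical}.
\end{proof}

Let $\widetilde D$ be the disjoint union of the components of $D$. By Proposition \ref{model}, the curve $X$ is birational to the double cover $x^2=f$ of $\widetilde D$. We need the poles and zeros of $f$.

\begin{lemma}\label{poles}
The poles of $f$ on $\widetilde D$ consist of $p_1$ simple poles and $p_2$ double poles, where
\[
p_1=(\mu+\nu-\epsilon)+(\mu-\delta)+\delta(\nu-1),\qquad p_2=(\mu-\delta)(\nu-1).
\]
For $k=l$, exactly one simple pole and $\nu-1$ double poles lie on $D_0$.
\end{lemma}

\begin{proof}
By \eqref{basic}, we have $Q=\Psi_k^2$ for odd $k$ and $Q=\Psi_k^2/(2-r)$ for even $k$. So by \eqref{f}, a pole can occur only where $r=\infty$, $t=\infty$, or $\Psi_k(r)=0$. Since $h_k-1=\Psi_k/\Phi_{k-1}$, the common value $c=h_k(r)=h_l(t)$ at such a point is $0$, $\infty$ or $1$. By Lemma \ref{real}, neither $h_k$ nor $h_l$ is ramified over $c$. Hence $D$ is smooth at the point, and both projections to $\P^1$ are local isomorphisms there.

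First let $c=1$. The polynomial $\Psi_k$ has $\mu$ roots, all simple, and $2$ is one of them exactly when $\delta=1$. Likewise $\Psi_l$ has $\nu$ roots, one of which is $2$. The points in question are the $\mu\nu$ pairs $(r_0,t_0)$ of such roots. At each of them, $Q(r)$ vanishes to order $2$, or to order $1$ if $r_0=2$, while $t-2$ vanishes to order $0$, or to order $1$ if $t_0=2$. So $f$ has a double pole if neither coordinate is $2$, a simple pole if exactly one is, and no pole if both are. This gives $p_2$ and the last two terms of $p_1$.

Next, $D$ has $\nu$ points with $r=\infty$ and $\mu$ points with $t=\infty$, and it contains $(\infty,\infty)$ exactly when $\epsilon=1$. Each of these $\mu+\nu-\epsilon$ points is a simple pole of $f$. Indeed, if $r=\infty$, then the fraction in \eqref{f} is regular because $Q$ is nonconstant. If $r\neq\infty$, then $Q(r)\neq0$ because $c\neq1$.

For $k=l$, the poles on the diagonal are $(\infty,\infty)$ and the points $(r_0,r_0)$ with $\Psi_l(r_0)=0$ and $r_0\neq2$.
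\end{proof}

\begin{lemma}\label{zeros}
The function $f$ has exactly $N=|k|\nu-\epsilon$ zeros on $\widetilde D$, and all of them are simple.
\end{lemma}

\begin{proof}
Each component of $\widetilde D$ meets $r=\infty$, so $f$ is nonconstant on each. Since $|k|=2\mu+1-\delta$, the number of zeros counted with multiplicity is $p_1+2p_2=N$. It therefore suffices to find $N$ distinct zeros.

These come from binary dihedral representations. Let $s\neq1$ satisfy $s^{kl-1}=1$, and put
\[
A=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad U=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad B=AU.
\]
Then $AB^{-1}=U$ and $AB=-U$, so $W=(-U)^k$ and $W^{2n}=U^{kl}=U$. It follows that $W^nB=AW^{-n}U=AW^n$. We have found a point of $X$ with $x=0$ and $r=s+s^{-1}\neq2$, and by Proposition \ref{model} it gives a zero of $f$. As $|kl-1|=2N+1$, we obtain $N$ different values of $r$ in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmX}]
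By Lemmas \ref{poles} and \ref{zeros}, the number of points of $\widetilde D$ at which $f$ has odd order is
\[
\beta=N+p_1=2(\mu\nu+\mu+\nu-\delta-\epsilon)>0.
\]
For $k\neq l$, formula \eqref{RH} shows that $X$ is irreducible of genus
\[
2(\mu-1)(\nu-1)-1+\beta/2=3\mu\nu-\mu-\nu+1-\delta-\epsilon.
\]
Now let $k=l$, so that $\beta=2\nu^2+4\nu-4$. On $D_0$ the function $f$ has degree $2\nu-1$, with simple zeros and one simple pole. So $2\nu$ of the $\beta$ points lie on $D_0$, and the other $2\nu^2+2\nu-4>0$ lie on $D_1$. By \eqref{RH}, there is a single component of $X$ above each of these curves. The one above $D_0$ is $X_0$, and its genus is $\nu-1$. The one above $D_1$ has genus
\[
2(\nu-2)^2-1+(\nu^2+\nu-2)=3\nu^2-7\nu+5.\qedhere
\]
\end{proof}

\section{Trace fields and commensurability classes}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cortrace}]
Meridians are parabolic under $\rho_0$, so $x=\pm2$ and the trace field is $\Q(r_0)$, where $r_0=\tr\rho_0(a^{-1}b)$. The corresponding point of $\widetilde D$ lies in the fiber $f=4$, which is defined over $\Q$ and has at most $N=\frac12|kl|-\epsilon$ points. If $k=l$, then the point lies on $D_0$, where $f$ has degree $|l|-1$.
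\end{proof}

The deduction of Corollary \ref{corfib} follows the strategy of \cite{HS,MPL}. Let $K$ be a hyperbolic knot whose complement is nonarithmetic and has no hidden symmetries, and hence is generic in the sense of Calegari and Dunfield \cite[Prop.~9.1]{NR}. Suppose that its canonical component contains a reducible character with a value that is not an algebraic integer. Then by \cite[Thm.~6.1]{CD}, the complement $\Sp^3\setminus K$ is not commensurable to a fibered knot complement in a $\Z/2\Z$-homology sphere.

\begin{proof}[Proof of Corollary \ref{corfib}]
The unknot, the torus knots and the figure-eight knot are fibered, so $J(k,l)$ is a hyperbolic two-bridge knot other than the figure-eight. The complement of such a knot is nonarithmetic \cite{Re} and has no hidden symmetries \cite[Thm.~3.1]{RW}.

An alternating knot with monic Alexander polynomial is fibered \cite{Mu}. So the Alexander polynomial of $J(k,l)$, which is primitive, has a root $\zeta$ that is not an algebraic integer. By a theorem of Burde \cite{Bu} and de Rham \cite{dR}, there is a nonabelian reducible representation with $x^2=\zeta+\zeta^{-1}+2$. This $x$ is not an algebraic integer either.

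It remains to see that this character lies on $Y_0$. For $k\neq l$ we have $Y_0=Y$. For $k=l$, the only reducible point of $Y$ is $(r,z)=(2,-1/n^2)$, because $R(2,z)=1+n^2z$. By Proposition \ref{canonical} and \eqref{tR}, the component $Y_0$ is the curve $z\Phi_l(r)^2=-1$, which passes through this point.
\end{proof}

\end{document}
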